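\documentclass[a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}

\title{Pareto-optimal paths in random graphs\\ and branching-stable processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Give each edge of the complete graph on $n$ vertices $d\geq 2$ independent uniform weights. We prove that the number of Pareto-optimal paths between two given vertices is asymptotic in probability to $(\log n)^{2d-2}/(d^{d-1}(d-1)!)$, and we find the limit law of the shortest path subject to $d-1$ budget constraints. Earlier work gave polynomial bounds for the first quantity and, when $d\geq3$, the order of magnitude of the second. Both results extend to other weight distributions and to Erd\H{o}s--R\'enyi graphs, and rest on a magnification of the weights under which the graph looks locally like a branching-stable process.
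\end{abstract}

\section{Introduction}

Among $N$ independent uniform points in $[0,1]^d$, few are minimal for the coordinatewise order: by a classical result \cite{BS,BKST}, their mean number is equivalent to $(\log N)^{d-1}/(d-1)!$. Our aim is to establish a counterpart of this result for the shortest path problem with $d$ criteria, where the points are the weight vectors of the paths joining two vertices of a random graph. These vectors are strongly dependent and are not identically distributed. The classical formula nonetheless survives, provided that $N$ counts only the paths with one particular number of edges.

With a single criterion, shortest paths in random graphs are well understood. We refer to Janson \cite{Jan} and Bhamidi and van der Hofstad \cite{BH} for the complete graph, and to \cite{BHH,DSS} for sparse graphs, where the weights of nearly optimal paths converge to a Cox process. With several criteria, two questions arise. The first is the size of the Pareto set, which any algorithm solving the problem in full has to list. It may be exponential in the worst case \cite{Han}. For random weights, smoothed analysis gives polynomial bounds \cite{BRV,MO,BR}; on the complete graph with uniform weights, that of Moitra and O'Donnell \cite{MO} reads $O(n^{4d-4})$. A comparison with independent points was put forward in \cite{MK}, but we know of no better rigorous estimate. The second question is the minimum of one criterion when the others are subject to budgets. Frieze and Tkocz \cite{FT} found its first-order asymptotics for one budget. For several budgets, Frieze, Pegden, Sorkin and Tkocz \cite{FPST} determined it within a constant factor, leaving the constant open. A first-order result for a constraint on colors was obtained recently in \cite{BFP}.

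Here is the notation used throughout. We fix $d\geq2$ and write $L=\log n$. Vectors are compared coordinatewise, $\one=(1,\ldots,1)$, and $\sigma(x)$ is the sum of the coordinates of $x$. Each edge $e$ of the complete graph on $\{1,\ldots,n\}$ is present with probability $p=p_n$ and carries weights $X(e)=(X_1(e),\ldots,X_d(e))$. All these variables are independent, the weights have a common density $f$ on $(0,\infty)$, and the weights of absent edges are reset to $\infty$. The case $p=1$ is that of the complete graph. Paths are self-avoiding; a path $\pi$ has $|\pi|$ edges and weight $w(\pi)=\sum_{e\in\pi}X(e)$. A \emph{route} is a path from $1$ to $2$. A route $\pi$ of finite weight is \emph{Pareto-optimal} if no other route $\pi'$ has $w(\pi')\leq w(\pi)$. We write $\cN_n$ for the number of Pareto-optimal routes, and
$$\OPT(c_1,\ldots,c_{d-1})=\min\{w_d(\pi): \pi \text{ is a route and } w_i(\pi)\leq c_i \text{ for all } i<d\},$$
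with $\min\varnothing=\infty$.

We make three assumptions on $f$. The first is that for some $\alpha>0$,
\begin{equation}\label{C1}
f(x)=\alpha x^{\alpha-1}h(x),\quad\text{where $h$ is non-increasing and } h(0+)=1.
\end{equation}
The second is that for some $\delta>0$,
\begin{equation}\label{C2}
\sup_{x>0}\,x^{-\delta}(1-h(x))<\infty.
\end{equation}
The third, which is only needed for counting Pareto-optimal routes, is that for some $\theta>0$,
\begin{equation}\label{C3}
\int_0^\infty \e^{\theta x}f(x)\,\dd x<\infty.
\end{equation}
They hold for the $1/\alpha$-th power of a uniform variable, with any $\delta$. They also hold, with $\delta=\alpha$, for the $1/\alpha$-th power of an exponential variable when $\alpha\geq1$, which is the law used in \cite{FPST}. We set $A=d\alpha$.

Our main result, Theorem \ref{T2}, states that if $\log(np)/\log\log n\to\infty$, then
$$\cN_n\sim\frac{1}{(d-1)!}\left(\frac{\log n\,\log(np)}{A}\right)^{d-1}\qquad\text{in probability.}$$
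This is the classical formula when $N$ is the mean number of routes with $\lfloor L/A\rfloor$ edges. For two uniform criteria on the complete graph, it gives $\cN_n\sim\frac12(\log n)^2$. On the way, we show in Corollary \ref{Cor} that over a wide range of budgets,
$$\OPT(c_1,\ldots,c_{d-1})\sim\frac{(\log n)^d}{d^d\,\Gamma(1+\alpha)^{d/\alpha}\,(np)^{1/\alpha}\,c_1\cdots c_{d-1}}\qquad\text{in probability},$$
and we identify the fluctuations jointly with those of the number of edges. This supplies the constant missing from \cite{FPST} in that range. The limit law appears to be new even for a single budget.

The starting point is the approach of Bertoin and Yang \cite{BY} to branching random walks with rare small displacements. They magnify space so that a displacement of order one has probability of order $1/n$, trim the larger displacements, pass to the limit, and remove the trimming by means of the Laplace transform of the intensity. The limit is a branching-stable process in the sense of \cite{BCM}. We apply this scheme to the neighborhoods of the vertices $1$ and $2$. One difference is that a whole $(d-1)$-parameter family of magnifications is now available. By self-similarity they all lead to the same limit, and the Pareto set is counted by sweeping through this family. A second difference is that the sweep calls for a bound which remains valid where the magnification breaks down. We obtain it by shrinking the weights along a Pareto-optimal route until it becomes the unique solution of a constrained problem. This step was inspired by the notion of winner in smoothed analysis \cite{BRV}. Conditioning on the first and last edges before using the Chen--Stein method is a device that we borrow from \cite{KSS}.

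Section 2 collects first-moment estimates and describes the limiting objects. In Section 3 we prove a Cox limit theorem for the magnified routes and deduce the law of the constrained optimum. The Pareto set is counted in Section 4, and the main notation is listed in an appendix.

\section{Preliminaries}

We assume \eqref{C1} and \eqref{C2} from now on. The letter $C$ stands for constants that may depend on $d$ and $f$ and may change from line to line.

\subsection{Magnified weights and first moments}

Consider the measure $\nu(\dd x)=\prod_{i=1}^d\Gamma(\alpha)^{-1}x_i^{\alpha-1}\dd x_i$ on $\R_+^d$. For $t>0$, $k\geq1$ and $v\in\R_+^d$,
\begin{equation}\label{E:lap}
\int\e^{-t\sigma(x)}\nu(\dd x)=t^{-A},\qquad \nu^{*k}([0,v])=\prod_{i=1}^d\frac{v_i^{k\alpha}}{\Gamma(1+k\alpha)}.
\end{equation}
Hence $M(v)=\sum_{k\geq1}\nu^{*k}([0,v])$ equals $S((v_1\cdots v_d)^{1/d})$, where
$$S(z)=\sum_{k\geq1}\left(\frac{z^{k\alpha}}{\Gamma(1+k\alpha)}\right)^d.$$
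We put $M(v)=0$ for $v\notin\R_+^d$. To a vector $c\in(0,\infty)^d$ we attach the number
$$z(c)=\big(np\,\Gamma(1+\alpha)^d\big)^{1/A}(c_1\cdots c_d)^{1/d}$$
and the \emph{magnified weights} $\widetilde X_i(e)=z(c)X_i(e)/c_i$. A change of variables shows that the law of $\widetilde X(e)$, restricted to $\R_+^d$, is
\begin{equation}\label{E:law}
\frac1n\prod_{i=1}^d h\big(c_ix_i/z(c)\big)\,\nu(\dd x)\ \leq\ \frac1n\,\nu(\dd x).
\end{equation}
At most $n^{k-1}$ paths with $k$ edges join two given vertices. Therefore
\begin{equation}\label{E:first}
\E\big(\#\{\text{paths of weight at most $c$ joining two given vertices}\}\big)\leq S(z(c))/n.
\end{equation}
The right-hand side is of order one when $z(c)$ is close to
\begin{equation}\label{E:zn}
z_n=\frac1d\left(L+\frac{d-1}{2}\log\frac{2\pi L}{d}+\log(\alpha\sqrt d)\right),
\end{equation}
as the next lemma shows. We write $\Phi$ for the standard normal distribution function.

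\begin{lemma}\label{L1}
(i) For all $z\geq0$, $S(z)\leq C\e^{dz}(1+z)^{-(d-1)/2}$.

(ii) For $a\in\R^d$ and $t\in(-\infty,\infty]$,
$$\lim_{n\to\infty}\frac1n\sum_{k:\,Ak\leq L+t\sqrt L}\nu^{*k}([0,z_n\one+a])=\e^{\sigma(a)}\Phi(t).$$

(iii) For $a\in\R^d$, for $n$ large enough depending on $a$, and for all $x\in\R_+^d$,
$$M(z_n\one+a-x)\leq Cn\,\e^{\sigma(a)-3\sigma(x)/4}.$$
\end{lemma}

\begin{proof}
By Stirling's formula, as $z\to\infty$ and uniformly for $|k\alpha-z|\leq z^{3/5}$, the $k$-th term of $S(z)$ is equivalent to
$$\e^{dz}(2\pi z)^{-d/2}\exp\big(-d(k\alpha-z)^2/2z\big).$$
The terms form a log-concave sequence, so the other values of $k$ contribute negligibly. Thus $S(z)\sim\e^{dz}(2\pi z)^{-(d-1)/2}/(\alpha\sqrt d)$, which yields (i) and $S(z_n)\sim n$. Moreover, if $k$ is drawn proportionally to the $k$-th term, then $(Ak-dz)/\sqrt{dz}$ is asymptotically standard normal. The geometric mean of the coordinates of $z_n\one+a$ is $z_n+\sigma(a)/d+o(1)$, and (ii) follows.

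For (iii), we may suppose that $v=z_n\one+a-x$ lies in $\R_+^d$. The inequality between geometric and arithmetic means and (i) give $M(v)\leq C\e^{\sigma(v)}(1+\sigma(v))^{-(d-1)/2}$. It remains to use $1+dz_n+\sigma(a)\leq(1+\sigma(v))(1+\sigma(x))$ and $\e^{dz_n}\leq CnL^{(d-1)/2}$.
\end{proof}

A sequence of vectors $c=c^{(n)}$ is called \emph{admissible} if
\begin{equation}\label{E:adm}
z(c)=z_n\qquad\text{and}\qquad\max_{i\leq d}c_i=o(L^{1-1/\delta}).
\end{equation}
We then write $\widetilde w$ for the magnified weight of a path. We work on the space $E=[-\infty,\infty)^d\times[-\infty,\infty]$, equipped with the measure
$$\Lambda(\dd a,\dd t)=\e^{\sigma(a)}\,\dd a\,\dd\Phi(t).$$
Let $\cU$ be the ring generated by the compact sets $[-\infty,a]\times[-\infty,t]$ with $a\in\R^d$ and $t\in(-\infty,\infty]$.

\begin{lemma}\label{L2}
Let $c$ be admissible, and fix $B\in\cU$, $x\in\R_+^d$ and integers $l,m\geq0$. Consider the paths $\gamma$ that join two given vertices, have no inner vertex in a given set of size $m$, and satisfy
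$$\left(\widetilde w(\gamma)+x-z_n\one,\ \frac{A(|\gamma|+l)-L}{\sqrt L}\right)\in B.$$
Their mean number converges to $\e^{-\sigma(x)}\Lambda(B)$. The same is true if we also require $|\gamma|\leq2L/A$.
\end{lemma}

\begin{proof}
By inclusion--exclusion we may take $B=[-\infty,a]\times[-\infty,t]$. The upper bound then follows from \eqref{E:law} and Lemma \ref{L1}(ii).

For the lower bound, keep only the lengths $k\in[L/2A,2L/A]$, which carry almost all of the sum in Lemma \ref{L1}(ii). There are $(1-o(1))n^{k-1}$ paths of such a length, so it remains to see that the factors $h$ in \eqref{E:law} are harmless. Under $\nu^{\otimes k}$ conditioned on the sum $v\leq2z_n\one$ of the $k$ vectors, the $i$-th coordinate of each vector is $v_i$ times a beta variable with parameters $(\alpha,(k-1)\alpha)$. This variable has $\delta$-th moment at most $Ck^{-\delta}$. By \eqref{C2}, the conditional mean of the product of the $kd$ factors $h$ is thus at least $1-Ck^{1-\delta}\max_ic_i^\delta$, which tends to $1$ by \eqref{E:adm}.
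\end{proof}

\subsection{A self-similar branching random walk and its trimming}

Consider the branching random walk on $\R_+^d$, started from the origin, whose first generation is a Poisson process with intensity $\nu$. We write $Y_u$ for the location of an individual $u$ and $|u|$ for its generation. The law of the walk is invariant under the diagonal matrices with positive entries and determinant one. When $d=2$ and $\alpha=1$, the first coordinate can be read as a birth time. One then recovers a branching-stable process of \cite{BCM}, as constructed in Section 2.2 of \cite{BY}, with a single child at each birth event. Set
$$W_j=\sum_{|u|=j}\e^{-\sigma(Y_u)},\qquad Q_j=\sum_{|u|=j}\e^{-2\sigma(Y_u)}.$$

\begin{lemma}\label{L3}
We have $\E(Q_j)=2^{-jA}$, and $W_j$ converges in $L^2$ to a variable $W$ such that $\E(W)=1$ and $W>0$ a.s.
\end{lemma}

\begin{proof}
By \eqref{E:lap}, $\E(Q_j)=2^{-jA}$ and $(W_j)$ is a martingale with mean one. The variance of $W_{j+1}-W_j$ is $2^{-A}\E(Q_j)$, which is summable. Finally $W=\sum_{|u|=1}\e^{-\sigma(Y_u)}W^{(u)}$, where the $W^{(u)}$ are i.i.d.\ copies of $W$ independent of the first generation. This sum has infinitely many terms and $\P(W=0)<1$, so $\P(W=0)=0$.
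\end{proof}

Trimming at threshold $b>0$ removes every individual whose displacement from its parent lies outside $[0,b]^d$, along with its descendants. Let $W_j^{[b]}$ be the sum $W_j$ restricted to the remaining individuals. As $b\to\infty$, it increases to $W_j$, and
$$\E(W_j^{[b]})=\mu_b^j,\qquad\text{where}\quad\mu_b=\int_{[0,b]^d}\e^{-\sigma(x)}\nu(\dd x)\uparrow1.$$

We trim the graph in the same way. Given an admissible $c$, call an edge \emph{light} if $\widetilde X(e)\in[0,b]^d$. For $j\geq1$, the \emph{exploration to depth $j$} reveals the weights of all the edges having an endpoint at distance less than $j$ from $\{1,2\}$ in the graph of light edges. Conditionally on the exploration, the other edges are independent and keep their original law.

\begin{lemma}\label{L4}
Fix $b$ and $j$. With probability tending to one, the revealed light edges form two disjoint trees rooted at $1$ and $2$. Marked by the magnified weights, these converge in total variation to two independent copies of the first $j$ generations of the trimmed branching random walk.
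\end{lemma}

\begin{proof}
Since $\max_ic_i=o(L)$, the product of the factors $h$ in \eqref{E:law} tends to $1$ uniformly on $[0,b]^d$. In a breadth-first search, the marks of the light edges from the current vertex to the undiscovered ones thus form a binomial process, which converges in total variation to a Poisson process with intensity $\nu$ on $[0,b]^d$. The number of discovered vertices is tight, and an unexamined edge between two of them is light with probability $O(1/n)$.
\end{proof}

\subsection{Minimal atoms of a Poisson process}

Take a Poisson process on $\R^d$ with intensity $\e^{\sigma(a)}\dd a$. For an integer $R\geq1$, let $\cP_R$ be the number of its minimal atoms $a$ such that $(a_1,\ldots,a_{d-1})\in(-R,0]^{d-1}$.

\begin{lemma}\label{L5}
We have $\E(\cP_R)=R^{d-1}$, and $\cP_R/R^{d-1}\to1$ in $L^1$ as $R\to\infty$. The law of $\cP_R$ is unchanged if the intensity is multiplied by a positive constant.
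\end{lemma}

\begin{proof}
The orthant below $a$ has mass $\e^{\sigma(a)}$. So Mecke's formula gives $\E(\cP_R)=R^{d-1}\int_\R\e^t\exp(-\e^t)\,\dd t=R^{d-1}$. The translations by $(x,-\sigma(x))$, $x\in\mathbb Z^{d-1}$, preserve the order and the intensity. Their action on the Poisson process is mixing, since any two bounded sets are made disjoint by all but finitely many of them. The convergence is then the mean ergodic theorem. Finally, multiplying the intensity by a constant amounts to translating the last coordinate.
\end{proof}

\section{A Cox limit theorem for the magnified routes}

Given an admissible sequence $c$, we record the routes of finite weight in the point process on $E$ whose atoms are
$$\left(\widetilde w(\pi)-z_n\one,\ \frac{A|\pi|-L}{\sqrt L}\right).$$
We denote it by $\Xi_n$, and let $W'$ be an independent copy of $W$.

\begin{theorem}\label{T1}
Assume \eqref{C1} and \eqref{C2}, and let $c$ be admissible. Then $\Xi_n$ converges in distribution, for the vague topology on $E$, to a Cox process directed by $WW'\Lambda$. Further, $\E(\Xi_n(B))\to\Lambda(B)$ for every $B\in\cU$.
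\end{theorem}

Before the proof, we give the application to constrained shortest paths.

\begin{corollary}\label{Cor}
Assume \eqref{C1} and \eqref{C2}. Given budgets $c_1,\ldots,c_{d-1}$ depending on $n$, set
$$c_d=\frac{z_n^d}{(np\,\Gamma(1+\alpha)^d)^{1/\alpha}\,c_1\cdots c_{d-1}},$$
with $z_n$ as in \eqref{E:zn}, and suppose that $\max_{i\leq d}c_i=o(L^{1-1/\delta})$. Let $H_n$ be the number of edges of the route that achieves $\OPT=\OPT(c_1,\ldots,c_{d-1})$. Then
$$\left(z_n\Big(\frac{\OPT}{c_d}-1\Big),\ \frac{AH_n-L}{\sqrt L}\right)\ \Longrightarrow\ \left(\log\frac{\mathcal E}{WW'},\ G\right),$$
where $\mathcal E$ is standard exponential, $G$ is standard normal, and $\mathcal E,G,W,W'$ are independent.
\end{corollary}

\begin{proof}
The sequence $c$ is admissible. The left-hand side consists of the coordinates $(a_d,t)$ of the atom of $\Xi_n$ that minimizes $a_d$ subject to $a_1,\ldots,a_{d-1}\leq0$. In the limit, the pairs $(a_d,t)$ of the atoms meeting these constraints form a Cox process directed by $WW'\e^{a_d}\dd a_d\,\dd\Phi(t)$, and $WW'>0$ a.s. The claim follows by continuous mapping.
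\end{proof}

\begin{remark}
For two uniform criteria on the complete graph and a budget $c_1$ in $[L^{1+\varepsilon}/n,L^{1-\varepsilon}]$, this becomes
$$2\sqrt{nc_1\OPT(c_1)}-\log n-\tfrac12\log(2\pi\log n)\ \Longrightarrow\ \log\frac{\mathcal E}{WW'}.$$
The leading term is the one found in \cite{FT}.
\end{remark}

We shall use two standard tools. The first is Kallenberg's criterion \cite[Proposition 16.17]{Kal}. The ring $\cU$ is a separating class, in the sense that a member of $\cU$ can be inserted between any compact set and any open set containing it. So $\Xi_n$ converges to a simple point process $\Xi$ as soon as $\P(\Xi_n(B)=0)\to\P(\Xi(B)=0)$ for all $B\in\cU$ and $\limsup\E(\Xi_n(K))\leq\E(\Xi(K))<\infty$ for all compact $K$.

The second is the Chen--Stein bound \cite[Theorem 1]{AGG}. Let $(I_\gamma)$ be a finite family of indicators and $\sim$ a reflexive symmetric relation such that each $I_\gamma$ is independent of $(I_{\gamma'}:\gamma'\not\sim\gamma)$. Then, with $\lambda=\sum_\gamma\E(I_\gamma)$,
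\begin{equation}\label{E:CS}
\Big|\P\Big(\sum_\gamma I_\gamma=0\Big)-\e^{-\lambda}\Big|\leq\sum_{\gamma\sim\gamma'}\E(I_\gamma)\E(I_{\gamma'})+\sum_{\gamma\sim\gamma',\,\gamma\neq\gamma'}\E(I_\gamma I_{\gamma'}).
\end{equation}

Fix $B\in\cU$ and $a\in\R^d$ with $B\subset[-\infty,a]\times[-\infty,\infty]$. Fix also $b$ and $j$, and suppose that the exploration to depth $j$ gives two disjoint marked trees $\tau$ and $\tau'$. We write $Y_u$ for the magnified weight of the branch of $\tau$ leading to $u$, and define $Y'_v$ likewise in $\tau'$. We set $U=\sum_u\e^{-\sigma(Y_u)}$ and $Q=\sum_u\e^{-2\sigma(Y_u)}$, where $u$ ranges over generation $j$ of $\tau$, and define $U',Q'$ from $\tau'$.

A \emph{link} is a path with at most $2L/A$ edges that goes from generation $j$ of $\tau$ to generation $j$ of $\tau'$ and has no inner vertex in either tree. No edge of a link has been revealed. Each link $\gamma$ extends through the two trees to a route, and we let $I_\gamma$ indicate that the atom of this route falls in $B$. Put $N_n=\sum_\gamma I_\gamma$, with $N_n=0$ if the exploration does not give two disjoint trees. Distinct links give distinct routes, so $N_n\leq\Xi_n(B)$. The conditional law of $N_n$ depends on the exploration only through the marked trees.

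\begin{lemma}\label{L6}
For every fixed pair $(\tau,\tau')$ of finite marked trees, $\E(N_n\mid\tau,\tau')$ converges to $UU'\Lambda(B)$, and
$$\limsup_{n\to\infty}\left|\P(N_n=0\mid\tau,\tau')-\e^{-UU'\Lambda(B)}\right|\leq C\e^{2\sigma(a)}\big(QU'^2+Q'U^2\big).$$
\end{lemma}

\begin{proof}
All expectations in this proof are conditional on the trees. The first claim is Lemma \ref{L2}, summed over the endpoints of the links.

For the second, write $\gamma\sim\gamma'$ when two links share an edge. For a link $\gamma$ from $u$ to $v$, let $J_\gamma$ indicate that $\widetilde w(\gamma)\leq z_n\one+a-Y_u-Y'_v$. Then $I_\gamma\leq J_\gamma$, and Harris' inequality gives $\E(J_\gamma)\E(J_{\gamma'})\leq\E(J_\gamma J_{\gamma'})$. The right-hand side of \eqref{E:CS} is therefore at most
$$\sum_\gamma\E(J_\gamma)^2+2\Theta,\qquad\text{where}\quad\Theta=\sum_{\gamma\sim\gamma',\,\gamma\neq\gamma'}\E(J_\gamma J_{\gamma'}).$$
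The first sum tends to $0$, because $\sum_\gamma\E(J_\gamma)$ is bounded and, by considering a single edge, $\max_\gamma\E(J_\gamma)\leq CL^A/n$.

Let $\gamma$ go from $u$ to $v$ and $\gamma'$ from $u'$ to $v'$. Call \emph{run} a maximal subpath of $\gamma'$ with no edge in $\gamma$. We split $\Theta$ according to the number $r\geq1$ of runs.

Suppose first that $r\geq2$. Given $\gamma$, $u'$ and $v'$, the link $\gamma'$ is determined by the ordered list of its runs, and their endpoints lie on $\gamma$ or in $\{u',v'\}$. There are at most $(CL)^{3r}$ choices for the endpoints and lengths of the runs. If their total length is $l$, there are at most $n^{l-r}$ choices for their inner vertices. The edges of the runs are independent of $J_\gamma$. By \eqref{E:law} and \eqref{E:lap}, their total magnified weight is at most $z_n\one+a$ with probability at most $n^{-l}\e^{dz_n+\sigma(a)}$. The contribution to $\Theta$ is thus
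$$O\Big(\e^{dz_n}\sum_{r\geq2}\big((CL)^3/n\big)^r\Big)=O\big(L^{O(1)}/n\big).$$

Suppose now that $r=1$. Then $\gamma'$ consists of $i$ edges of $\gamma$, a run, and $i'$ edges of $\gamma$, with $i+i'\geq1$. If $i\geq1$, then $u'$ lies on $\gamma$, so $u'=u$ and the two links begin with the same $i$ edges. Likewise, if $i'\geq1$, then $v'=v$ and they end with the same $i'$ edges. The middle parts of the two links are non-empty and edge-disjoint. Summing over all lengths and inner vertices and using \eqref{E:law}, we bound the contribution of $(u,v,u',v')$ by
$$\frac1{n^2}\sum_{i+i'\geq1}\int M(z_n\one+a-Y_u-Y'_v-x)\,M(z_n\one+a-Y_{u'}-Y'_{v'}-x)\,\nu^{*(i+i')}(\dd x).$$
By Lemma \ref{L1}(iii) and \eqref{E:lap}, for $n$ large this is at most
$$C\,\e^{2\sigma(a)-\sigma(Y_u+Y'_v+Y_{u'}+Y'_{v'})}\sum_{i,i'\geq0}(3/2)^{-(i+i')A}.$$
Summing over the quadruples with $u=u'$ or $v=v'$ completes the proof.
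\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The convergence of the means is a special case of Lemma \ref{L2}. As $\E(WW')=1$, it also gives the second condition in Kallenberg's criterion.

Lemmas \ref{L4} and \ref{L6} and Fatou's lemma show that $\liminf\E(N_n)\geq\mu_b^{2j}\Lambda(B)$. Since $\Xi_n(B)-N_n$ is a non-negative integer, the cost of trimming is
$$\limsup_{n\to\infty}\P(\Xi_n(B)\neq N_n)\leq(1-\mu_b^{2j})\Lambda(B).$$
We integrate the estimate of Lemma \ref{L6}, capped at $1$, with the help of Lemma \ref{L4}, and bound the trimmed sums by the untrimmed ones. Lemma \ref{L3} then gives
$$\limsup_{n\to\infty}\left|\P(\Xi_n(B)=0)-\E\Big(\e^{-W_j^{[b]}W_j'^{[b]}\Lambda(B)}\Big)\right|\leq(1-\mu_b^{2j})\Lambda(B)+C\e^{2\sigma(a)}2^{-jA},$$
where the prime denotes an independent copy. Letting $b\to\infty$ and then $j\to\infty$, we obtain $\P(\Xi_n(B)=0)\to\E(\e^{-WW'\Lambda(B)})$. The Cox process is simple because $\Lambda$ is diffuse, so the criterion applies.
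\end{proof}

\section{A law of large numbers for the Pareto set}

We come to the main result.

\begin{theorem}\label{T2}
Assume \eqref{C1}, \eqref{C2} and \eqref{C3}, and that $\log(np)/\log\log n\to\infty$. Then
$$\lim_{n\to\infty}\frac{\cN_n}{(\log n\,\log(np))^{d-1}}=\frac1{(d\alpha)^{d-1}(d-1)!}\qquad\text{in probability.}$$
\end{theorem}

\begin{remark}
We make no claim about $\E(\cN_n)$, since the exceptional event of Lemma \ref{L7} below is only shown to have a small probability. Graphs whose mean degree is a power of $\log n$ are not covered either.
\end{remark}

The assumptions of Theorem \ref{T2} are in force for the rest of the section. We first locate the Pareto set crudely.

\begin{lemma}\label{L7}
There is a constant $\kappa\geq1$ such that, with probability tending to one, every Pareto-optimal route $\pi$ satisfies
\begin{equation}\label{E:reg}
|\pi|\leq\kappa L,\qquad\max_iw_i(\pi)\leq\kappa L,\qquad1\leq z(w(\pi))\leq\kappa L.
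\end{equation}
\end{lemma}

\begin{proof}
With probability tending to one, all the weights exceed $n^{-3/\alpha}$, and we work on that event. Call \emph{grid vector} a vector whose coordinates are at least $n^{-3/\alpha}/2$ and of the form $2^{-m}L$ with $m\geq0$ an integer. There are $O(L^d)$ of them. We shall use the identity
\begin{equation}\label{E:id}
np\prod_{i=1}^d(v_i/L)^\alpha=\Gamma(1+\alpha)^{-d}\,(z(v)/L)^A.
\end{equation}

\emph{Step 1.} We show that for some constant $\kappa_0$, with probability tending to one, for every grid vector $v$ with $z(v)\geq\kappa_0L$ there is a route whose weight is strictly less than $v$ in each coordinate.

To bound the probability of failure for one $v$, we may decrease $v$ until $z(v)=\kappa_0L$. As $np/L^A\to\infty$, \eqref{E:id} then forces $\min_iv_i\leq1$. Call an edge at $1$ or $2$ \emph{good} if $X(e)\leq v/8$, and any other edge good if $X(e)\leq v/8L$. We have $\int_0^xf\geq x^\alpha/C$ for $x\leq1$. By \eqref{E:id}, if $\kappa_0$ is large enough, edges of these two kinds are good with probability at least $64L^\alpha/n$ and $64/n$ respectively.

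Split $\{3,\ldots,n\}$ into two halves, and grow disjoint layers from vertex $1$ in the first half. The first layer consists of $\lceil L^\alpha\rceil$ vertices joined to $1$ by good edges. After a layer of size $m<n^{2/3}$ comes a layer of $2m$ unused vertices joined to it by good edges. At each stage, the number of candidates is binomial with mean at least four times the number required. By Chernoff's bound, the construction reaches a layer of size at least $n^{2/3}$, in at most $L$ doublings, except with probability $O(\exp(-L^\alpha))$. Do the same from vertex $2$ in the second half. The two final layers are joined by a good edge except with probability at most $\exp(-64n^{1/3})$. The resulting route has weight at most $v/4+(2L+1)v/8L<v$, and a union bound over $v$ concludes the step.

\emph{Step 2.} Given a Pareto-optimal route $\pi$, round each number $\min(w_i(\pi),L)$ down to get a grid vector $v\leq w(\pi)$. On the event of Step 1, we have $z(v)<\kappa_0L$. The set $I=\{i:v_i<L\}$ is non-empty by \eqref{E:id}, and $w_i(\pi)\leq2v_i$ for $i\in I$.

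Now fix a grid vector $v$ with $z(v)<\kappa_0L$, and consider
$$T_v=\sum_\pi\exp\Big(|\pi|+\theta\sum_{i\notin I}w_i(\pi)\Big),$$
where the sum is over the routes with $w_i(\pi)\leq2v_i$ for all $i\in I$. For $t\geq1$, bound the indicator of each of these constraints by $\exp(tL(1-w_i(\pi)/2v_i))$. Using \eqref{C3} and $\int_0^\infty\e^{-sx}f(x)\dd x\leq\Gamma(1+\alpha)s^{-\alpha}$, we get
$$\E(T_v)\leq\e^{dtL}\sum_{k\geq1}\Big(C\,np\prod_{i\in I}\Big(\frac{v_i}{tL}\Big)^\alpha\Big)^k\leq n^{dt}\sum_{k\geq1}\big(C\kappa_0^At^{-\alpha}\big)^k.$$
Choose the constant $t$ so that the last series is at most $1$. By Markov's inequality, with probability tending to one, $T_v\leq n^{dt+1}$ for all these $v$. Then every Pareto-optimal route has $|\pi|\leq CL$ and $w(\pi)\leq Cv\leq CL\one$, and hence $z(w(\pi))\leq CL$.

\emph{Step 3.} The vectors $w\in[n^{-3/\alpha},CL]^d$ with $z(w)<1$ are covered by $O(L^d)$ boxes $[0,v]$ with $z(v)\leq2$. By \eqref{E:first}, the probability that some route has its weight in one of these boxes is $O(L^d/n)$.
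\end{proof}

Routes that satisfy \eqref{E:reg} will be called \emph{regular}. We define the \emph{position} of a route as
$$y(\pi)=\big(z_n\log w_1(\pi),\ldots,z_n\log w_{d-1}(\pi)\big)\in\R^{d-1}.$$
The next lemma is the key estimate. With $\ell=0$, it says that any unit cube contains on average a bounded number of positions of regular Pareto-optimal routes. No admissibility is required.

\begin{lemma}\label{L8}
There are constants $s$ and $C$ such that the following holds for $n$ large enough, all $g\in\R^{d-1}$ and all $\ell\geq0$. The mean number of regular Pareto-optimal routes with $y(\pi)\in g+(-1,0]^{d-1}$ and $w_d(\pi)>\ell$ is at most
$$C\,\P\big(\OPT(v_1,\ldots,v_{d-1})>\ell\big),\qquad\text{where }v_i=\e^{(g_i-s)/z_n}.$$
\end{lemma}

\begin{proof}
Put $s=(4d\kappa)^d$, $\rho=\e^{-s/z_n}$ and $\eta=\e^{1/z_n}-1$. Fix a route $\pi$ with $|\pi|\leq\kappa L$, write $w=w(\pi)$, and let $F_\pi$ be the event that $\pi$ is one of the routes to be counted. On $F_\pi$,
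\begin{equation}\label{E:box}
\rho w_i\leq v_i\leq\rho(1+\eta)w_i\qquad\text{for all }i<d.
\end{equation}

Call \emph{shortcut} a path $\gamma$ that joins two distinct vertices of $\pi$, has no edge in $\pi$, and satisfies $w(\gamma)\leq2w$ as well as $w_i(\gamma)\leq w_i/s$ for some $i$. Condition on the weights of the edges of $\pi$, and suppose that $\pi$ is regular. The weight of a shortcut is then bounded by one of $d$ vectors, whose image under $z$ is at most $2s^{-1/d}\kappa L=L/2d$. By \eqref{E:first} and Lemma \ref{L1}(i), a shortcut exists with conditional probability at most $CL^2n^{-1/2}\leq1/2$. Both the Pareto-optimality of $\pi$ and the absence of shortcuts are preserved when the other edges are made heavier or deleted. Let $F'_\pi$ be the event that $F_\pi$ holds and there is no shortcut. Harris' inequality gives
\begin{equation}\label{E:harris}
\P(F'_\pi)\geq\P(F_\pi)/2.
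\end{equation}

Let $\Psi_\pi$ be the map on configurations that multiplies by $\rho$ the first $d-1$ weights of every edge of $\pi$. By \eqref{C1}, $\rho f(\rho x)\geq\rho^\alpha f(x)$. Since $|\pi|\leq\kappa L$ and $z_n\sim L/d$, it follows that
\begin{equation}\label{E:shrink}
\P(\Psi_\pi(F'_\pi))\geq\rho^{\alpha(d-1)|\pi|}\,\P(F'_\pi)\geq\P(F'_\pi)/C.
\end{equation}

We claim that on $\Psi_\pi(F'_\pi)$, the route $\pi$ is the unique minimizer in the definition of $\OPT(v_1,\ldots,v_{d-1})$. It meets the budgets by \eqref{E:box}. Suppose that another route $\pi'$ meets them and has $w_d(\pi')\leq w_d$. Let $x$ and $x'$ be the total weights of $\pi\setminus\pi'$ and $\pi'\setminus\pi$ before $\Psi_\pi$ is applied. Then $x'_d\leq x_d$. For $i<d$, the budget constraint reads $\rho(w_i-x_i)+x'_i\leq v_i$, so by \eqref{E:box},
$$x'_i\leq\rho x_i+\rho\eta w_i.$$
In particular $x'\leq2w$. As $\pi$ was Pareto-optimal, $x'_i>x_i$ for some $i<d$. For this index, the last display yields
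$$x'_i\leq\frac{\rho\eta}{1-\rho}\,w_i=\frac{\e^{1/z_n}-1}{\e^{s/z_n}-1}\,w_i\leq\frac{w_i}{s}.$$
Any maximal subpath of $\pi'$ with no edge in $\pi$ was therefore a shortcut, a contradiction.

The events $\Psi_\pi(F'_\pi)$ are thus pairwise disjoint as $\pi$ varies, and each of them implies $\OPT(v_1,\ldots,v_{d-1})>\ell$. We conclude by summing \eqref{E:harris} and \eqref{E:shrink} over $\pi$.
\end{proof}

For $D\subset\R^{d-1}$, let $\cN(D)$ be the number of regular Pareto-optimal routes with position in $D$. For $r\in\R$, introduce the simplex
$$D_r=\Big\{y\in\R^{d-1}:\ \max_iy_i\leq rz_n\log L,\quad\sigma(y)\geq-z_n\big(\alpha^{-1}\log(np)+r\log L\big)\Big\}.$$
Because $\log L=o(\log(np))$, for every fixed $r$ its volume is equivalent to
$$V_n=\frac1{(d-1)!}\Big(\frac{z_n\log(np)}{\alpha}\Big)^{d-1}.$$
We set $r_0=d+1+1/\delta$. Inside $D_{-r_0}$, the count can be compared with the Poisson model.

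\begin{lemma}\label{L9}
For every integer $R\geq1$, uniformly over $g\in D_{-r_0}$,
$$\lim_{n\to\infty}\E\left|\cN\big(g+(-R,0]^{d-1}\big)-R^{d-1}\right|=\E\left|\cP_R-R^{d-1}\right|.$$
\end{lemma}

\begin{proof}
It is enough to treat an arbitrary sequence $g=g^{(n)}\in D_{-r_0}$. Put $c_i=\e^{g_i/z_n}$ for $i<d$, and define $c_d$ by $z(c)=z_n$. Then $c_i\leq L^{-r_0}$ for $i<d$ and $c_d\leq CL^{d-r_0}$, so $c$ is admissible. Write $a=\widetilde w(\pi)-z_n\one$ for the spatial part of the atom of a route $\pi$. The position of $\pi$ lies in $g+(-R,0]^{d-1}$ exactly when
$$z_n(\e^{-R/z_n}-1)<a_i\leq0\qquad\text{for all }i<d,$$
and the lower bound tends to $-R$. Fix $m>0$, and split the count as $\cN'+\cN''$ according to whether $a_d\leq m$ or $a_d>m$.

The routes counted by $\cN'$, and all the routes that could dominate them, have their atoms in the compact set $K=[-\infty,0]^{d-1}\times[-\infty,m]\times[-\infty,\infty]$. The limiting Cox process has a.s.\ finitely many atoms in $K$. Their coordinates are finite and distinct, and avoid the values $-R$, $0$ and $m$. By Theorem \ref{T1} and Lemma \ref{L7}, $\cN'$ therefore converges in distribution to the number $\cP'$ of minimal atoms of the Cox process in $(-R,0]^{d-1}\times(-\infty,m]$, where the last coordinate $t$ is ignored. Moreover $\cN'\leq\Xi_n(K)$. The variables $\Xi_n(K)$ converge in distribution and their means converge to the mean of the limit, so they are uniformly integrable. Hence
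$$\E|\cN'-R^{d-1}|\longrightarrow\E|\cP'-R^{d-1}|.$$
As $m\to\infty$, $\cP'$ increases to a variable distributed as $\cP_R$, by the last assertion of Lemma \ref{L5} and because $WW'>0$.

To bound $\cN''$, cut the cube into $R^{d-1}$ unit cubes and apply Lemma \ref{L8} with $\ell=c_d(1+m/z_n)$. All the budgets involved satisfy $v_i\geq c_i(1-(R+s)/z_n)$. So Theorem \ref{T1} gives
$$\limsup_{n\to\infty}\E(\cN'')\leq CR^{d-1}\,\E\Big(\exp\big(-WW'\e^{m-(d-1)(R+s)}\big)\Big).$$
This tends to $0$ as $m\to\infty$, and the lemma follows.
\end{proof}

It only remains to add up the contributions of the cubes.

\begin{proof}[Proof of Theorem \ref{T2}]
For a regular route, $w_i\leq\kappa L$ for all $i$ and $z(w)\geq1$. Hence $w_1\cdots w_{d-1}\geq(np)^{-1/\alpha}/CL$, and the position of the route lies in $D_2$ when $n$ is large.

Fix $R$, and tile $\R^{d-1}$ by the cubes $g+(-R,0]^{d-1}$ with $g\in R\mathbb Z^{d-1}$. Call a cube \emph{inner} if $g\in D_{-r_0}$, and \emph{outer} if it is not inner but meets $D_2$. For $n$ large, the inner cubes cover $D_{-r_0-1}$, and all the inner and outer cubes are contained in $D_3$. The inner cubes thus have total volume $(1+o(1))V_n$, and the outer cubes have total volume $o(V_n)$.

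By Lemma \ref{L8} with $\ell=0$, the mean contribution of the outer cubes to $\cN(\R^{d-1})$ is $o(V_n)$. Applying Lemma \ref{L9} to each inner cube and using the triangle inequality, we obtain
$$\limsup_{n\to\infty}\E\left|\frac{\cN(\R^{d-1})}{V_n}-1\right|\leq\E\left|\frac{\cP_R}{R^{d-1}}-1\right|.$$
By Lemma \ref{L5}, the right-hand side tends to $0$ as $R\to\infty$. By Lemma \ref{L7}, $\cN_n=\cN(\R^{d-1})$ with probability tending to one. So $\cN_n/V_n\to1$ in probability, and since $z_n\sim L/d$, this is the theorem.
\end{proof}

\appendix
\section{Appendix: Summary of notation}

\begin{itemize}
\item $L=\log n$ and $A=d\alpha$; $\sigma(x)$ is the sum of the coordinates of $x$.
\item $w(\pi)$, $\widetilde w(\pi)$ and $y(\pi)$ are the weight, the magnified weight and the position of a route $\pi$.
\item $\nu$ is the self-similar intensity on $\R_+^d$; $M$ and $S$ express the sum of its convolution powers.
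\item $z(c)$ is the common value of the coordinates of $c$ after magnification, and $z_n$ is its critical value \eqref{E:zn}.
\item $W$ and $W'$ are independent copies of the limit of the additive martingale.
\item $\Xi_n$ is the point process of magnified routes on $E$, and $\Lambda$ is its limiting mean measure.
\item $\cN_n$ counts the Pareto-optimal routes, $\cN(D)$ the regular ones with position in $D$, and $\cP_R$ the minimal atoms in the Poisson model.
\end{itemize}

\end{document}
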